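\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[The star packing bound for symbolic powers]{A short proof of the star packing bound for the depth of symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)\subset S$ be the edge ideal of a graph $G$, and let $\alpha_2(G)$ be the largest number of pairwise disjoint closed neighborhoods in $G$. Seyed Fakhari proved that $\depth S/I(G)^{(s)}\geq \alpha_2(G)-s+1$ for all $s\geq 1$ when $G$ is chordal, and for $s=2$ when $G$ is arbitrary. We obtain both theorems from one short induction, which also bounds the depth after taking the colon by any squarefree monomial.
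\end{abstract}

\subjclass[2020]{Primary: 13C15, 13F55, 05E40}

\keywords{Chordal graphs, Colon ideal, Depth, Edge ideal, Star packing number, Symbolic powers}

\maketitle


\section{Introduction} \label{sec1}

Fix a field $\mathbb{K}$, and identify the vertices of a graph $G$ with the variables of $S=\mathbb{K}[x_1,\ldots,x_n]$. This note concerns lower bounds for the depth of the symbolic powers of the edge ideal $I(G)$ in terms of the star packing number $\alpha_2(G)$ (the definitions are recalled in Section \ref{sec2}).

The first such bound, $\depth S/I(G)\geq \alpha_2(G)$, is due to Fouli, H\`a and Morey \cite{fhm, fhm1}. They also treated all powers of edge ideals of forests, for which ordinary and symbolic powers agree, and obtained \cite[Theorem 3.7]{fhm1}
\[
\depth S/I(G)^{(s)} \geq \alpha_2(G)-s+1. \tag{$\dag$} \label{dag}
\]
Seyed Fakhari \cite[Theorems 3.4 and 4.2]{sf} proved (\ref{dag}) for all chordal graphs and all $s\geq 1$, and for all graphs when $s=2$. Recently, Wang and Lu \cite[Theorem 1.1]{wl} gave a formula for the depth of the ordinary powers of any edge ideal. However, the analogue of (\ref{dag}) for ordinary powers fails for chordal graphs: a triangle with a leaf attached to each vertex has $\alpha_2(G)=3$ and $\depth S/I(G)^2=0$. The proofs in \cite{sf} are the only ones we know for the two theorems above.

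For chordal graphs, the proof in \cite{sf} follows \cite{fhm1} in splitting the edges of $G$ between two subgraphs $H$ and $H'$ and working with $I(H)^{(s)}+I(H')$. It uses the case $s=1$, estimates for $\alpha_2$ under deletion of vertices, and a double filtration by squarefree monomials supported on a clique. The case $s=2$ has a separate proof, based on an ordering of the edges due to Banerjee \cite{b} and a Mayer--Vietoris sequence.

We use a different induction hypothesis. Let $x_A$ be the product of the variables in a set $A$. We show that if $G$ is chordal and has $q$ pairwise disjoint closed neighborhoods that avoid $A$, then
\[
\depth S/(I(G)^{(s)}:x_A) \geq |A|+q-s+1. \tag{$\ddag$} \label{ddag}
\]
The new point is that a vertex of $A$ counts as much as a star, so that each can be traded for the other. Adding a vertex to $A$ destroys at most one star. Conversely, removing from $A$ the closed neighborhood of a simplicial vertex, of size $d$, lowers $s$ by $d-1$ and creates a new star. Neither move decreases the right-hand side of (\ref{ddag}), and none of the auxiliary steps listed above is needed.

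The tools behind the two moves are known. The first uses the exact sequence associated with one variable, as in the proof of the case $s=1$ in \cite[Proposition 2.1]{sf}. The second uses a colon identity from \cite{s9}, which is also used in \cite{sf} and which we reprove. We deduce (\ref{dag}) for chordal graphs in Theorem \ref{main}, and for $s=2$ in Theorem \ref{2power}.


\section{Preliminaries and known results} \label{sec2}

This section fixes the notation and proves two elementary identities.

Graphs are finite and simple, and may have isolated vertices. The {\it closed neighborhood} $N_G[x]$ consists of the vertex $x$ and its neighbors. The {\it star packing number} $\alpha_2(G)$ is the largest size of a set $P\subseteq V(G)$ such that the sets $N_G[c]$, $c\in P$, are pairwise disjoint. We write $G\setminus v$ for the subgraph induced on $V(G)\setminus\{v\}$. A vertex $x$ is {\it simplicial} if $N_G[x]$ is a clique, and $G$ is {\it chordal} if all its induced cycles are triangles. Induced subgraphs of chordal graphs are chordal. By Dirac's theorem \cite{d}, each connected component of a chordal graph contains a simplicial vertex.

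We give the zero module depth $\infty$. For a homogeneous ideal $J$ and a variable $v$, the depth lemma \cite[Proposition 1.2.9]{bh}, applied to
$$0\longrightarrow S/(J:v)\stackrel{v}{\longrightarrow} S/J\longrightarrow S/(J,v)\longrightarrow 0,$$
gives
\begin{equation} \label{depthlem}
\depth S/J\geq \min\big\{\depth S/(J:v),\ \depth S/(J,v)\big\}.
\end{equation}

The {\it edge ideal} $I(G)$ is generated by the products $xy$ of adjacent vertices. A {\it vertex cover} is a set $C$ of vertices meeting every edge, and $\mathfrak{p}_C$ is the ideal it generates. For $s\geq 1$, the {\it symbolic power} $I(G)^{(s)}$ is the intersection of the ideals $\mathfrak{p}_C^s$ over the minimal vertex covers $C$ (see \cite[Proposition 1.4.4]{hh}). For $s\leq 0$ we take it to be $S$. Let $\deg_C(u)$ be the total degree of a monomial $u$ in the variables of $C$. Then, for every integer $s$,
\begin{equation} \label{member}
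u\in I(G)^{(s)} \iff \deg_C(u)\geq s \ \text{ for every minimal vertex cover } C.
\end{equation}
The word ``minimal'' may be omitted here, since every vertex cover contains a minimal one.

The first identity is the standard fact that setting a variable to zero amounts to deleting a vertex.

\begin{lem} \label{delete}
Let $A\subseteq V(G)$ and $v\in V(G)\setminus A$, and put $S'=\mathbb{K}[V(G)\setminus\{v\}]$. For every integer $s$,
$$S/\big((I(G)^{(s)}:x_A),v\big)\cong S'/\big(I(G\setminus v)^{(s)}:x_A\big).$$
\end{lem}

\begin{proof}
The vertex covers of $G\setminus v$ are exactly the sets $C\setminus\{v\}$, where $C$ is a vertex cover of $G$. If $u$ is a monomial of $S'$, then $v$ does not divide $ux_A$. So (\ref{member}) shows that $ux_A\in I(G)^{(s)}$ if and only if $ux_A\in I(G\setminus v)^{(s)}$.
\end{proof}

The second identity is \cite[Lemma 2]{s9}; see also \cite[Section 3]{mt} for the argument.

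\begin{lem} \label{simplicial}
Let $x$ be a simplicial vertex of $G$, and put $W=N_G[x]$. For every integer $s$,
$$\big(I(G)^{(s)}:x_W\big)=I(G)^{(s-|W|+1)}.$$
\end{lem}

\begin{proof}
A minimal vertex cover $C$ omits at most one vertex of the clique $W$. It omits at least one, since otherwise $C\setminus\{x\}$ would be a smaller cover. Hence $\deg_C(ux_W)=\deg_C(u)+|W|-1$ for every monomial $u$, and (\ref{member}) applies.
\end{proof}


\section{Symbolic powers for chordal graphs} \label{sec3}

Here we prove (\ref{ddag}) and deduce (\ref{dag}). Call a pair $(A,P)$ of subsets of $V(G)$ {\it admissible} if the sets $N_G[c]$, $c\in P$, are disjoint from each other and from $A$.

\begin{prop} \label{colon}
Let $(A,P)$ be an admissible pair in a chordal graph $G$. For every integer $s$,
$$\depth S/\big(I(G)^{(s)}:x_A\big)\geq |A|+|P|-s+1.$$
\end{prop}

\begin{proof}
Put $J=(I(G)^{(s)}:x_A)$ and $b=|A|+|P|-s+1$. If $s\leq 0$, then $S/J=0$ and the inequality holds. For $s\geq 1$ we argue by induction on $s$ and, for fixed $s$, on $|V(G)\setminus A|$, treating all chordal graphs and admissible pairs together.

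\vspace{0.3cm}
{\bf Case 1.} Some vertex $v$ lies outside $A\cup P$.

At most one $c\in P$ has $v\in N_G[c]$. Discarding it, if it exists, gives an admissible pair $(A\cup\{v\},P')$ with $|P'|\geq |P|-1$. Since $(J:v)=(I(G)^{(s)}:x_{A\cup\{v\}})$, the inner induction yields $\depth S/(J:v)\geq b$.

The pair $(A,P)$ remains admissible in $G\setminus v$. Thus Lemma \ref{delete} and the inner induction yield $\depth S/(J,v)\geq b$. By (\ref{depthlem}), $\depth S/J\geq b$.

\vspace{0.3cm}
{\bf Case 2.} $V(G)=A\cup P$. (This includes the case $|V(G)\setminus A|=0$.)

By admissibility, a vertex of $P$ has no neighbor in $A$ or in $P$, so it is isolated. If $G$ has no edge, then $J=0$ and $\depth S/J=|A|+|P|\geq b$. Otherwise, choose a simplicial vertex $x$ in a component that has an edge. Put $W=N_G[x]$ and $d=|W|\geq 2$. No vertex of $W$ is isolated, so $W\subseteq A$, and the pair $(A\setminus W,\,P\cup\{x\})$ is admissible. By Lemma \ref{simplicial},
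$$J=\big(I(G)^{(s-d+1)}:x_{A\setminus W}\big).$$
As $s-d+1<s$, the outer induction yields
\[
\depth S/J\geq (|A|-d)+(|P|+1)-(s-d+1)+1=b. \qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{sf}}] \label{main}
If $G$ is chordal and $s\geq 1$, then
$$\depth S/I(G)^{(s)}\geq\alpha_2(G)-s+1.$$
\end{thm}

\begin{proof}
Apply Proposition \ref{colon} to an admissible pair $(\emptyset,P)$ with $|P|=\alpha_2(G)$.
\end{proof}


\section{The second symbolic power for arbitrary graphs} \label{sec4}

Chordality was needed only to find the vertex $x$ in Case 2. When $s=2$, the ideal in that case is principal, and no such vertex is required.

\begin{thm}[{\cite[Theorem 4.2]{sf}}] \label{2power}
Every graph $G$ satisfies
$$\depth S/I(G)^{(2)}\geq \alpha_2(G)-1.$$
\end{thm}

\begin{proof}
It suffices to show that $J=(I(G)^{(2)}:x_A)$ satisfies $\depth S/J\geq |A|+|P|-1$ for every graph $G$ and every admissible pair $(A,P)$. We induct on $|V(G)\setminus A|$. Case 1 of the proof of Proposition \ref{colon} keeps $s$ fixed and applies without change. So assume that $V(G)=A\cup P$.

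The vertices of $P$ are then isolated, so every minimal vertex cover $C$ lies in $A$. By (\ref{member}), a monomial $u$ belongs to $J$ if and only if $\deg_C(u)\geq 2-|C|$ for all such $C$. This condition always holds if $|C|\geq 2$, says that $y$ divides $u$ if $C=\{y\}$, and never holds if $C=\emptyset$. Hence $J$ is a principal ideal, possibly $0$ or $S$, and $\depth S/J\geq n-1=|A|+|P|-1$.
\end{proof}

For arbitrary graphs, (\ref{dag}) already fails at $s=3$. The following example can also be read off from the work of Wang and Lu \cite[Theorem 1.1]{wl}, who study whiskered even cycles. We include a direct check.

\begin{exmp}
Let $G$ be the cycle $x_1x_2x_3x_4$ with a leaf $y_i$ attached to each $x_i$, so that $\alpha_2(G)=4$. Its minimal vertex covers are the sets $D\cup\{y_i\mid x_i\notin D\}$, where $D$ is any vertex cover of the cycle. Only $D=\{x_1,x_3\}$ and $D=\{x_2,x_4\}$ have fewer than three elements, so (\ref{member}) gives
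$$\big(I(G)^{(3)}:x_1x_2x_3x_4\big)=(x_1,x_3,y_2,y_4)\cap(x_2,x_4,y_1,y_3).$$
The quotient by this ideal is the Stanley--Reisner ring of two disjoint simplices, and has depth $1$. For a monomial ideal $I$ and a monomial $u\notin I$, one has $\depth S/I\leq\depth S/(I:u)$ by \cite[Corollary 1.3]{r}. Therefore $\depth S/I(G)^{(3)}\leq 1<\alpha_2(G)-2$.
\end{exmp}


\begin{thebibliography}{99}

\bibitem{b} A. Banerjee, The regularity of powers of edge ideals, {\it J. Algebraic Combin.} {\bf 41} (2015), 303--321.

\bibitem{bh} W. Bruns, J. Herzog, {\it Cohen--Macaulay Rings}, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1993.

\bibitem{d} G. A. Dirac, On rigid circuit graphs, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 25} (1961), 71--76.

\bibitem{fhm} L. Fouli, H. T. H\`a, S. Morey, Initially regular sequences and depths of ideals, {\it J. Algebra} {\bf 559} (2020), 33--57.

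\bibitem{fhm1} L. Fouli, H. T. H\`a, S. Morey, Depth of powers of squarefree monomial ideals, arXiv:1907.00401.

\bibitem{hh} J. Herzog, T. Hibi, {\it Monomial Ideals}, Graduate Texts in Mathematics {\bf 260}, Springer, 2011.

\bibitem{mt} Y. Muta, N. Terai, Symbolic depth functions of edge ideals via local graph structure, arXiv:2610.39630.

\bibitem{r} A. Rauf, Depth and Stanley depth of multigraded modules, {\it Comm. Algebra} {\bf 38} (2010), 773--784.

\bibitem{s9} S. A. Seyed Fakhari, An upper bound for the regularity of symbolic powers of edge ideals of chordal graphs, {\it Electron. J. Combin.} {\bf 26} (2019), no. 2, Paper 2.10.

\bibitem{sf} S. A. Seyed Fakhari, On the depth of symbolic powers of edge ideals of graphs, arXiv:2004.05037.

\bibitem{wl} Z. Wang, D. Lu, Depth formulas and monotonicity for powers of edge and complementary edge ideals, arXiv:2612.10682.

\end{thebibliography}

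\end{document}
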